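\documentclass[prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{Exact Gauge Invariance of the Vacuum Polarization Energy of Cosmic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral approach to the fermion vacuum polarization energy of a cosmic string combines Born subtractions, Feynman diagrams and an auxiliary boson. None of these is gauge invariant, and the invariance of their sum has so far rested on numerical tests. We prove that it is exact, for general chiral gauge and Yukawa couplings, backgrounds of any strength, and all local gauge transformations that preserve the vacuum at infinity. We show that the Born and Feynman series agree identically from the third order on. The first two orders differ by a momentum independent term, which we obtain in closed form. This yields a formula for the energy in terms of unsubtracted Jost functions. Each of its terms is gauge invariant, and it requires no Born series, Feynman diagrams or auxiliary fields.
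\end{abstract}

\maketitle

\section{Introduction}

Gauge theories with a Higgs condensate admit configurations whose energy is concentrated along a line. The prototype is the Abelian vortex of Nielsen and Olesen~\cite{NO}. Its electroweak relative, the $Z$--string~\cite{AV}, is not protected by topology, so quantum corrections may decide whether it is stable. The leading correction is the vacuum polarization energy (\emph{VPE}), which is dominated by the fermion loop when there are many colors.

Groves and Perkins compared the fermion energies of different $Z$--strings~\cite{GP}. The Abelian vortex was treated by Bordag and Drozdov for fermions~\cite{BD} and by Baacke and Kevlishvili for bosons~\cite{BK}. Graham, Quandt, Weigel and collaborators obtained the renormalized fermion \emph{VPE} of a non--Abelian string with the spectral method~\cite{book,WQGS,WQ,GQW}. Their calculation has three steps that depend on the gauge:
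\begin{enumerate}
\item A gauge transformation with an arbitrary profile unwinds the string at infinity.
\item Two Born terms are subtracted from the logarithm of the Jost function in each channel. They are restored as dimensionally regularized Feynman diagrams.
\item The divergence of the third and fourth orders is imitated by a fake boson~\cite{fake}.
\end{enumerate}
Weigel, Quandt and Graham~\cite{WQG} tested numerically whether the gauge dependence cancels. They varied the unwinding profile and the isospin orientation of an $SU(2)$ string and found the \emph{VPE} constant to a fraction of a percent. They noted that a proof was missing, and that the equivalence of the regularized Born and Feynman terms had been shown only for the tadpole~\cite{tad}. Later work relies on such tests as well~\cite{hedgehog}.

Several related results are known. Jost and Pais identified the Schr\"odinger Jost function with a Fredholm determinant~\cite{JP}, and Wipf used this to factorize renormalized scalar determinants into partial waves~\cite{Wipf}. There are extensions to first order systems on the line~\cite{GLM} and to a single radial Dirac channel~\cite{IK}. Writing a fermion determinant as a modified Fredholm determinant times renormalized low order graphs is standard in constructive field theory~\cite{Seiler}. A gauge invariant Pauli--Villars energy has been constructed for Abelian fields~\cite{GHLS}. We use these ideas, but they do not determine the divergent sum over the coupled channels of a string.

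Such sums have been evaluated by radial WKB expansions, in particular for four dimensional radial gauge fields~\cite{DHL}. Burnier and Shaposhnikov found that a partial wave cutoff requires an additional gauge field counterterm in a two dimensional Abelian model~\cite{BS}. Closest to our last result is the work of Graham and Weigel on bosons in an Abelian vortex~\cite{GW}. They observed numerically that the channel sum tends to a nonzero constant at large momentum, related this constant to the surface term of a cutoff diagram, and subtracted it.

Here we prove that the three steps above give an exactly gauge invariant energy, for a general class of backgrounds that includes the nonsmooth profiles used in practice. We also derive the complete mismatch between the Born and Feynman series for chiral fermions in non--Abelian backgrounds. Once it is known, all three steps can be omitted.

The boson fields are classical throughout, so we only need the fermion Lagrangian. Our main example is the model of Ref.~\cite{WQG},
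\begin{equation}
\mathcal{L}_\Psi=i\overline\Psi\gamma^\mu\left(\partial_\mu-igW_\mu P_L\right)\Psi
-f\,\overline\Psi\left(\Phi P_R+\Phi^\dagger P_L\right)\Psi\,,
\end{equation}
with $P_{R,L}=\frac12(1\pm\gamma_5)$. The Higgs matrix $\Phi$ has vacuum value $v$. We use units in which the fermion mass $m=fv$ equals one.

Section~II describes the string and the general class of backgrounds. Section~III defines the \emph{VPE}. The results are stated and derived in Sec.~IV and summarized in Sec.~V. Three appendixes contain the technical parts of the proofs.

\section{Cosmic String Configuration}

Let $(\rho,\varphi)$ be polar coordinates in the plane transverse to the string. With $s_i=\sin\xi_i$, $c_i=\cos\xi_i$ and winding number $n$, the $SU(2)$ string is
\begin{equation}
\Phi=vf_H(\rho)\,\Omega\,,\qquad g\bm W=if_G(\rho)\,\Omega\bm\nabla\Omega^\dagger\,,\qquad
\Omega=e^{i\xi_1I_H}\,,\qquad
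I_H=\begin{pmatrix}c_2&s_2e^{in\varphi}\\ s_2e^{-in\varphi}&-c_2\end{pmatrix}.
\label{string}
\end{equation}
Its transverse Dirac Hamiltonian $\mathcal H$ and the unwound Hamiltonian $H$ are
\begin{equation}
\mathcal H=\bm\alpha\cdot(\bm p-g\bm WP_L)+f_H\,\beta\,(\Omega P_R+\Omega^\dagger P_L)\,,\qquad
H=U_\xi\mathcal HU_\xi^\dagger\,,\qquad U_\xi=P_R+e^{-i\xi(\rho)I_H}P_L\,.
\label{Hstring}
\end{equation}
For $n=1$ this reproduces Eqs.~(11) and (12) of Ref.~\cite{WQG}. We allow any profiles $f_H$, $f_G$, $\xi$ that are smooth on $[0,\infty)$, vanish at $\rho=0$, and have $f_G'(0)=\xi'(0)=0$. The differences $f_H-1$, $f_G-1$, $\xi-\xi_1$ and their derivatives are to decay exponentially. The choice of Ref.~\cite{WQG} is
\begin{equation}
f_H=1-e^{-\rho/w_H}\,,\qquad f_G=1-e^{-\rho^2/w_G^2}\,,\qquad \xi=\xi_1\big(1-e^{-\rho^2/w_\xi^2}\big)\,.
\label{profiles}
\end{equation}

Our arguments use few properties of this Hamiltonian. Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices, extended trivially to an internal space so that they are $N\times N$. Consider on $L^2(\mathbb R^2,\mathbb C^N)$
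\begin{equation}
H=\bm\alpha\cdot(\bm p-\bm A)+M=H_0+V\,,\qquad H_0=\bm\alpha\cdot\bm p+\beta\,,\qquad V=S-\bm\alpha\cdot\bm A\,,\qquad S=M-\beta\,.
\label{H}
\end{equation}
The Hermitian matrices $A_a(\bm x)$, $a=1,2$, commute with all three $\alpha$'s, and the Hermitian matrix $M(\bm x)$ anticommutes with them. This covers left and right handed gauge fields of any compact group, with scalar and pseudoscalar Yukawa couplings. Both $H_0$ and $V$ anticommute with $\alpha_3$. We often use that a matrix which anticommutes with one of the $\alpha$'s is traceless.

Put $w=(1+\rho^2)^{-1/2}$ and denote Fourier transforms by a tilde. We call $H$ \emph{admissible} if $V$ is Lipschitz continuous and, for some $0<\delta\le1$,
\begin{equation}
|V|+|\bm\nabla V|\le Cw^3\,,\qquad \int d^2q\,(1+q^2)^{1+\delta}\,|\widetilde V(\bm q)|^2<\infty\,.
\label{adm}
\end{equation}
The string~(\ref{Hstring}), which has $N=8$, is admissible. Indeed, $V-V(0)$ is a finite sum of angular harmonics whose coefficients are smooth in $\rho$ and vanish at $\rho=0$. Hence $V$ is Lipschitz and its second derivatives are $O(1/\rho)$. The Sobolev embedding $W^{2,4/3}\subset H^{3/2}$ then gives $\delta=\frac12$.

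Two admissible Hamiltonians are \emph{gauge equivalent} if $H'=UHU^\dagger$, where $U(\bm x)$ is unitary, Lipschitz and commutes with the $\alpha$'s. We require $|U-U_\infty|\le Cw^3$ with a constant $U_\infty$ that commutes with $H_0$.

The variations studied in Ref.~\cite{WQG} are of this type. Put $\sigma=s_1s_2$ and $c_1+is_1c_2=\sqrt{1-\sigma^2}\,e^{i\chi}$. Then
\begin{equation}
\Omega=Z_\chi\Omega_\sigma Z_\chi\,,\qquad Z_\chi=\mathrm{diag}\big(e^{i\chi/2},e^{-i\chi/2}\big)\,,
\end{equation}
where $\Omega_\sigma$ belongs to the angles $(\arcsin\sigma,\frac\pi2)$. Let $H_\sigma$ be the Hamiltonian for these angles, unwound by a matrix $U_\sigma$ with any allowed profile. Then
\begin{equation}
H=UH_\sigma U^\dagger\,,\qquad U=U_\xi\big(Z_\chi P_L+Z_\chi^\dagger P_R\big)U_\sigma^\dagger\,.
\label{path}
\end{equation}
The left handed part of $U$ tends to $\Omega^\dagger Z_\chi\Omega_\sigma=Z_\chi^\dagger$, so $U_\infty=Z_\chi^\dagger$ commutes with $H_0$. All strings with the same $f_H$, $f_G$, $n$ and $s_1s_2$ are therefore gauge equivalent.

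Finally, let $\Sigma=-i\alpha_1\alpha_2$. We call $H$ \emph{axially symmetric} if it commutes with a grand spin $-i\partial_\varphi+\frac12\Sigma+T$. Here $T$ is a constant Hermitian matrix in internal space whose eigenvalues are all integers or all half--integers. States of grand spin $j$ have the form $\rho^{-1/2}e^{i(j-T-\Sigma/2)\varphi}\psi(\rho)$, and $H$ acts on $\psi$ as
\begin{equation}
H_j=-i\alpha_1\partial_\rho+\frac{\alpha_2\,\kappa}{\rho}+\beta+V(\rho)\,,\qquad \kappa=j-T\,.
\label{radial}
\end{equation}
The eigenvalues of $\kappa$ are half--integers, and $V(\rho)=S-\alpha_1A_\rho-\alpha_2A_\varphi$ is the interaction on the ray $\varphi=0$. The string has $T=-\frac n2\,\mathrm{diag}(1,-1)$.\footnote{For $n=1$ the channel label of Ref.~\cite{WQG} is $\ell=j-1$. Time reversal combined with an isospin flip exchanges $j$ and $-j$, which accounts for the degeneracy factor used there. We sum over both signs of $j$.}

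\section{Vacuum Polarization Energy}

We work at imaginary energy $i\tau$ with $\tau>0$ and put $t=\sqrt{\tau^2+1}$. For real $\lambda$ define
\begin{equation}
R_\lambda=(H_0+\lambda V-i\tau)^{-1}\,,\qquad \cK=VR_0\,,\qquad G=(p^2+t^2)^{-1}\,.
\end{equation}
The symbols $\mathrm{tr}$, $\Tr$ and $\Tr_j$ denote the matrix trace, the operator trace and the operator trace in channel $j$.

Let the $N/2$ columns of $\Psi_0(\rho)$ span the decaying solutions of the free radial equation. The Jost solution is defined by $H_j\Psi=i\tau\Psi$ and $\Psi=\Psi_0+o(e^{-t\rho})$ at infinity. The logarithm of the Jost function is
\begin{equation}
\nu(\tau,j)=\frac12\lim_{\rho\to0}\,\ln\frac{\det\Psi^\dagger\Psi}{\det\Psi_0^\dagger\Psi_0}\,.
\label{nu}
\end{equation}
The Born term $\nu_k$ is the coefficient of $\lambda^k$ after replacing $V$ by $\lambda V$. Appendix~A shows that the limit exists. It also shows that for the $SU(2)$ string $\nu$ and $\nu_k$ are the functions used in Refs.~\cite{WQGS,GQW,WQG}, including their correction factor for the position dependent mass.

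In a Feynman diagram the Euclidean loop momentum has two components $p_\parallel$ along the world sheet of the string. Since $\alpha_3$ anticommutes with $H_0$ and $V$, a rotation turns $p_\parallel$ into the time direction. We use dimensional regularization with $D=4-2\epsilon$, anticommuting $\gamma_5$, four spinor components and scale $m$. The diagram of order $k$ then contributes to the energy per unit length
\begin{equation}
-\int\frac{d^{D-2}p_\parallel}{(2\pi)^{D-2}}\,\Pi_k(|p_\parallel|)\,,\qquad \Pi_k(\tau)=\frac{(-1)^{k+1}}{k}\,\Tr\,\cK^k\,.
\label{FD}
\end{equation}
The traces exist for $k\ge3$. For $k=1,2$ they stand for the usual momentum integrals. The transverse integrand for $k=1$ is $(p^2+t^2)^{-1}\int d^2x\,\tr\beta S$. For $k=2$ we introduce a Feynman parameter $y$, shift the transverse momentum and average over its direction. This turns $\Tr\,\cK^2$ into
\begin{equation}
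\left\langle\int\frac{d^2p}{(2\pi)^2}\left[\frac{\mathcal N}{(p^2+\tau^2+\mu^2)^2}-\frac{\|\widetilde S\|^2}{p^2+\tau^2+\mu^2}
-\frac{(\tau^2+\mu^2)\,\|\widetilde{\bm A}\|^2}{(p^2+\tau^2+\mu^2)^2}\right]\right\rangle.
\label{bubble}
\end{equation}
Here $\langle\cdots\rangle=\int\frac{d^2q}{(2\pi)^2}\int_0^1dy\,(\cdots)$, $\mu^2=1+y(1-y)q^2$, $\|X\|^2=\tr X^\dagger X$, and
\begin{equation}
\mathcal N=\tr\Big[\widetilde V^\dagger\big(\beta+(1-y)\,\bm\alpha\cdot\bm q\big)\widetilde V\big(\beta-y\,\bm\alpha\cdot\bm q\big)\Big]+\mu^2\|\widetilde V\|^2\,.
\end{equation}
We have used $\alpha_aV\alpha_a=-2S$ and $\|\widetilde V\|^2=\|\widetilde S\|^2+\|\widetilde{\bm A}\|^2$.

The divergent parts of the transverse integrals do not depend on $\tau$, and neither does the integral of the last term in Eq.~(\ref{bubble}). These pieces are scaleless in Eq.~(\ref{FD}) and vanish in dimensional regularization. There remains $\Pi_1+\Pi_2=W_2-b_1\ln t^2$, with
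\begin{equation}
W_2(\tau)=-\frac1{8\pi}\left\langle\|\widetilde S\|^2\ln\frac{\tau^2+\mu^2}{t^2}+\frac{\mathcal N}{\tau^2+\mu^2}\right\rangle,\qquad
b_1=\frac1{8\pi}\int d^2x\,\tr(M^2-1)\,.
\label{W2}
\end{equation}

We cancel the term with $b_1$ completely by the Higgs mass counterterm and use $\overline{\rm MS}$ otherwise.\footnote{Strict $\overline{\rm MS}$ would add $b_1/4\pi$ to the energy. This and other changes of scheme add gauge invariant counterterms and do not affect our conclusions.} Suppose that a function in Eq.~(\ref{FD}) behaves as $\Pi=-c/t^2+O(t^{-2-\delta})$. The term $-c/t^2$ integrates to $\frac{c}{4\pi}(4\pi)^\epsilon\,\Gamma(\epsilon)$, which $\overline{\rm MS}$ removes. The finite part is therefore the linear functional
\begin{equation}
\cE[\Pi]=-\frac1{2\pi}\int_0^\infty d\tau\,\tau\left[\Pi(\tau)+\frac c{t^2}\right].
\label{finite}
\end{equation}

Let $c_F$ be the constant $c$ of $\Pi_3+\Pi_4$, whose existence is shown in Appendix~B. The fake boson has a real radial potential $V_B\neq0$ that obeys Eq.~(\ref{adm}). By the theorem of Jost and Pais~\cite{JP,Wipf}, its Jost function for angular momentum $l$ is the determinant of $1+V_BG$ in that channel. Since $V_BG$ is Hilbert--Schmidt, the second Born terms add up to
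\begin{equation}
\sum_l\bar\nu_2(\tau,l)=\Pi_B(\tau)\equiv-\frac12\Tr(V_BG)^2=-\frac1{8\pi}\left\langle\frac{|\widetilde V_B|^2}{\tau^2+\mu^2}\right\rangle,
\label{PiB}
\end{equation}
with constant $c_B=\frac1{8\pi}\int d^2x\,V_B^2$. The prescription of the spectral method is\footnote{Equation~(19) of Ref.~\cite{WQG} is printed with the opposite sign in front of the integral. We use the sign of the fermion zero point sum, as in Eqs.~(15) and (16) of Ref.~\cite{hedgehog}.}
\begin{equation}
E_{\rm vac}=-\frac1{2\pi}\int_0^\infty d\tau\,\tau\Big\{\sum_j\big[\nu-\nu_1-\nu_2\big]-\frac{c_F}{c_B}\sum_l\bar\nu_2\Big\}+E_2+E_{\rm f.b.}\,,
\label{master}
\end{equation}
where $E_2=\cE[W_2]$ and $E_{\rm f.b.}=(c_F/c_B)\,\cE[\Pi_B]$ are the renormalized diagrams.

\section{Results}

We begin with the orders whose channel sums converge. By Appendix~B the operator $VR_\lambda\cK^2$ is trace class, so we may define
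\begin{equation}
W_3(\tau)=\int_0^1d\lambda\,\lambda^2\,\Tr\big(VR_\lambda\cK^2\big)\,,\qquad W=W_2+W_3\,.
\label{W3}
\end{equation}
The function $W_3$ is the logarithm of the modified Fredholm determinant $\det_3(1+\cK)$.

\medskip\noindent
\textbf{Result 1.} \emph{Let $H$ be admissible and axially symmetric. For every $\tau>0$,
\begin{equation}
\sum_j\nu_k(\tau,j)=\Pi_k(\tau)\quad(k\ge3)\,,\qquad\quad \sum_j\big[\nu-\nu_1-\nu_2\big]=W_3(\tau)\,,
\label{res1}
\end{equation}
and the sums converge absolutely.}

\medskip\noindent
\emph{Proof.} Appendix~A shows that for the interaction $\lambda V$
\begin{equation}
\nu=\lambda\nu_1-\int_0^\lambda d\lambda'\,\lambda'\,\Tr_j\big(VR_{\lambda'}\cK\big)\,.
\label{JP}
\end{equation}
Iterating $VR_\lambda=\cK-\lambda VR_\lambda\cK$ gives $\nu_k=(-1)^{k+1}\Tr_j\cK^k/k$ for $k\ge2$. A single iteration gives
\[
\nu-\nu_1-\nu_2=\int_0^1d\lambda\,\lambda^2\,\Tr_j(VR_\lambda\cK^2)\,.
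\]
The operators $VR_\lambda\cK^2$ and $\cK^k$, $k\ge3$, are trace class, uniformly for $0\le\lambda\le1$, and commute with the grand spin. Their channel traces thus sum absolutely to their full traces. $\square$

\medskip
No convergence of the Born series was needed. Since $W_3$ exists without axial symmetry, we use it in place of the fermion channel sum to define Eq.~(\ref{master}) for all admissible backgrounds. With $D_aM=\partial_aM-i[A_a,M]$ and $F=\partial_1A_2-\partial_2A_1-i[A_1,A_2]$, put
\begin{equation}
b_2=\frac1{8\pi}\int d^2x\;\tr\Big[\tfrac12(M^2-1)^2+\tfrac12D_aM\,D_aM+\tfrac13F^2\Big]\,.
\label{b2}
\end{equation}

\medskip\noindent
\textbf{Result 2.} \emph{For every admissible $H$ the integral in Eq.~(\ref{master}) converges absolutely, and for any fake boson potential
\begin{equation}
E_{\rm vac}=-\frac1{2\pi}\int_0^\infty d\tau\,\tau\left[W(\tau)+\frac{b_2}{t^2}\right].
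\label{res2}
\end{equation}
Gauge equivalent Hamiltonians have the same $W(\tau)$ for every $\tau>0$, and the same $E_{\rm vac}$.}

\medskip\noindent
\emph{Proof.} Appendix~B shows that $W_3=O(1/\tau)$ for $\tau\to0$, and that for $\tau\to\infty$
\begin{equation}
W_3=-\frac{c_F}{t^2}+O(t^{-2-\delta})\,,\qquad W=-\frac{b_2}{t^2}+O(t^{-2-\delta})\,.
\label{asy}
\end{equation}
The curly bracket in Eq.~(\ref{master}) equals $W_3-(c_F/c_B)\Pi_B$, which is $O(t^{-2-\delta})$. The first term of Eq.~(\ref{master}) therefore converges and equals $\cE[W_3-(c_F/c_B)\Pi_B]$. By linearity $E_{\rm vac}=\cE[W]$, which is Eq.~(\ref{res2}).

Next we differentiate $W$ until only convergent traces occur. The resolvent identity gives
\[
\lambda^2VR_\lambda\cK^2=VR_\lambda-\cK+\lambda\cK^2\,.
\]
After three $\tau$ derivatives each term on the right is trace class, see Appendix~B. For the first term, $\partial_\tau R_\lambda=iR_\lambda^2$ and Eq.~(\ref{dlambda}) yield
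\[
\Tr\,\partial_\tau^3(VR_\lambda)=-6i\,\Tr(VR_\lambda^4)=2i\,\partial_\lambda\Tr\big(R_\lambda^3-R_0^3\big)\,.
\]
Integration over $\lambda$ gives
\[
\partial_\tau^3W_3=2i\,\Tr\big(R_1^3-R_0^3\big)-\Tr\,\partial_\tau^3\big(\cK-\tfrac12\cK^2\big)\,.
\]
The last trace is an absolutely convergent momentum integral, so the steps that led to Eq.~(\ref{W2}) apply to it without any regulator. It equals $\partial_\tau^3(W_2-b_1\ln t^2)$. Hence
\begin{equation}
\partial_\tau^3\big[W(\tau)-b_1\ln t^2\big]=2i\,\Tr\big[(H-i\tau)^{-3}-(H_0-i\tau)^{-3}\big]\,.
\label{key}
\end{equation}

The right hand side is gauge invariant. Conjugation with $U_\infty$ does not change it, so we may take $U_\infty=1$. Then $(U-1)R_1^3$, $(U^\dagger-1)R_1^3$ and $R_1^3(U^\dagger-1)$ are trace class by Eq.~(\ref{ideal}). Cyclicity gives
\begin{align}
\Tr\big[UR_1^3U^\dagger-R_1^3\big]&=\Tr\big[(U-1)R_1^3U^\dagger\big]+\Tr\big[R_1^3(U^\dagger-1)\big]\nonumber\\
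&=\Tr\big[(1-U^\dagger)R_1^3\big]+\Tr\big[(U^\dagger-1)R_1^3\big]=0\,.
\end{align}
Since $b_1$ is gauge invariant, the functions $W$ of two gauge equivalent Hamiltonians differ by a polynomial in $\tau$. Both tend to zero at infinity, so this polynomial vanishes. Finally, $E_{\rm vac}=\cE[W]$ is determined by $W$. $\square$

\medskip
By Eq.~(\ref{path}), the \emph{VPE} of the string~(\ref{string}) is thus exactly independent of $\xi(\rho)$ and depends on the isospin angles only through $s_1s_2$. This proves the numerical finding of Ref.~\cite{WQG}, for all allowed profiles and all winding numbers.

It remains to compare the first two Born terms with their diagrams. Here the channel sum does not converge absolutely, and the two regularizations do differ.

\medskip\noindent
\textbf{Result 3.} \emph{Let $H$ be admissible and axially symmetric, and put
\begin{equation}
\mathcal A=\frac12\int_0^\infty\frac{d\rho}{\rho}\;\tr\big[(T+\rho A_\varphi)^2-T^2\big]\,.
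\label{anom}
\end{equation}
For every $\tau>0$,
\begin{equation}
W(\tau)=\lim_{L\to\infty}\Big[\sum_{|j|\le L}\nu(\tau,j)-\frac12\int_0^\infty\rho\,d\rho\;\tr(M^2-1)\,\ln\frac{2L}{t\rho}\Big]-\mathcal A\,.
\label{res3}
\end{equation}
The same relation holds with $W_2$ in place of $W$ and $\nu_1+\nu_2$ in place of $\nu$.}

\medskip\noindent
\emph{Proof.} Appendix~C shows that for $L\to\infty$
\begin{align}
\sum_{|j|\le L}\nu_1&=\int_0^\infty\rho\,d\rho\;\tr\Big[\beta S\,\ln\frac{2L}{t\rho}+\frac{TA_\varphi}{\rho}\Big]+o(1)\,,\label{sum1}\\
\sum_{|j|\le L}\nu_2&=W_2+\frac12\int_0^\infty\rho\,d\rho\;\tr\Big[S^2\ln\frac{2L}{t\rho}+A_\varphi^2\Big]+o(1)\,.\label{sum2}
\end{align}
Since $\tr(M^2-1)=\tr(2\beta S+S^2)$, their sum is the statement for $W_2$. Adding Eq.~(\ref{res1}) gives the statement for $W$. $\square$

\medskip
The $\ln t$ in Eqs.~(\ref{sum1}) and (\ref{sum2}) reproduces the term $-b_1\ln t^2$ of the diagrams. The summed Born terms thus differ from $\Pi_1+\Pi_2$ only by terms independent of $\tau$. One of them, $\mathcal A$, is not a counterterm of the theory, and omitting it from Eq.~(\ref{res3}) would leave a quadratic divergence.

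Each term of Eq.~(\ref{res3}) is invariant under gauge transformations that commute with the grand spin. Such a transformation leaves $\Psi^\dagger\Psi$ unchanged, and it conjugates both $M$ and $T+\rho A_\varphi$ by $U$. These statements are pointwise, so they also apply to the unwinding matrix $U_\xi$. We may therefore compute $\nu$ from the original Hamiltonian $\mathcal H$, with the boundary condition
\[
\Psi=\big(P_R+\Omega|_{\varphi=0}\,P_L\big)\Psi_0+o(e^{-t\rho})\,.
\]
In that gauge $T+\rho A_\varphi=(1-f_G)T+f_G\,\Omega T\Omega^\dagger$ on left handed spinors. The isospin traces of $T^2$ and $T\Omega T\Omega^\dagger$ are $n^2/2$ and $n^2(1-2\sigma^2)/2$. Including a factor two for spin, we find
\begin{align}
\mathcal A&=-2n^2(s_1s_2)^2\int_0^\infty\frac{d\rho}{\rho}\,f_G(1-f_G)\,,\\
b_2&=\int_0^\infty\rho\,d\rho\left\{(1-f_H^2)^2+f_H'^2+\frac{n^2(s_1s_2)^2}{\rho^2}\Big[f_H^2(1-f_G)^2+\tfrac13f_G'^2\Big]\right\}.
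\end{align}
The \emph{VPE} of the string becomes
\begin{equation}
E_{\rm vac}=-\frac1{2\pi}\int_0^\infty d\tau\,\tau\bigg\{\lim_{L\to\infty}\Big[\sum_{|j|\le L}\nu(\tau,j)
+4\int_0^\infty\rho\,d\rho\,(1-f_H^2)\ln\frac{2L}{t\rho}\Big]-\mathcal A+\frac{b_2}{t^2}\bigg\}\,.
\label{new}
\end{equation}
This is exactly equal to Eq.~(\ref{master}), but it contains only the Jost functions and radial integrals of the physical profiles. For the Gaussian $f_G$ of Eq.~(\ref{profiles}), Frullani's integral gives
\begin{equation}
\mathcal A=-n^2(s_1s_2)^2\ln2\,,
\end{equation}
independently of all widths.

\section{Conclusion}

We have proved that the spectral method gives a gauge invariant fermion \emph{VPE} for admissible string backgrounds. The cancellation observed numerically in Ref.~\cite{WQG} is exact, and it takes place separately at each imaginary momentum. The reason is that the third derivative of $W$ is a convergent, gauge invariant trace, while the dimensionally regularized diagrams fix the integration constants by making $W$ vanish at infinity. We have also determined the relation between the Born and Feynman series at every order, which leads to the manifestly invariant formula~(\ref{new}).

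The proofs assume a common vacuum mass for the fermions, purely transverse gauge fields, and a background that can be unwound without a singularity. They cover the $SU(2)$ strings of Refs.~\cite{GQW,WQG} and the hedgehog strings of Ref.~\cite{hedgehog}. They do not cover topologically stable vortices or gauge boson loops. We have not studied how fast the limit in Eq.~(\ref{new}) is reached in a numerical calculation.

\appendix

\section{Scattering problem}

For the interaction $\lambda V$ the radial equation reads
\begin{equation}
\Psi'=\Big[\frac{\Sigma\kappa}{\rho}+B\Big]\Psi\,,\qquad B=-i\alpha_1(\beta+\lambda V-i\tau)\,.
\label{ode}
\end{equation}
Because $V(\rho)$ is integrable, the Jost solution exists and is unique by the usual iteration from infinity. Its columns mix different powers of $\rho$ at the origin. We therefore study their exterior product $\omega$, as is done for Evans functions~\cite{AGJ}. It satisfies $|\omega|^2=\det\Psi^\dagger\Psi$.

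\subsection{The limit at the origin}

Choose an orthonormal basis $e_r$, $r=1,\dots,N/2$, of the space $\beta=1$ that diagonalizes $\Sigma$ and $T$. The free equation decouples into the planes spanned by $e_r$ and $\alpha_2e_r$. Each plane contains a regular solution $u_r$ and a decaying solution $d_r$. Their components are nonzero multiples of $\sqrt\rho\,I_{|\kappa_r|\pm1/2}(t\rho)$ and $\sqrt\rho\,K_{|\kappa_r|\pm1/2}(t\rho)$, respectively. We take the $d_r$ as the columns of $\Psi_0$, and call their exterior product $\omega_0$.

Put $\phi_r=[\rho/(1+\rho)]^{|\kappa_r|}e^{t\rho}$. The matrix $E(\rho)$ with columns $u_r/\phi_r$ and $\phi_rd_r$ is bounded and has a constant nonzero determinant. Its inverse is therefore bounded as well. The columns of $E^{-1}\Psi$ solve a linear system with coefficient matrix
\[
\mathrm{diag}\big(\phi_r'/\phi_r\,,\,-\phi_r'/\phi_r\big)+\lambda b\,,\qquad b=-iE^{-1}\alpha_1VE\,,
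\]
where $b$ is integrable. Let $\eta$ be the exterior product of these columns, multiplied by $\prod_r\phi_r$. In the free case $\eta$ is a constant basis vector $\eta_0$. In general
\begin{equation}
\eta(\rho)=\eta_0-\lambda\int_\rho^\infty d\rho'\,\exp\Big(-\int_\rho^{\rho'}\Lambda\Big)\,\hat b(\rho')\,\eta(\rho')\,,
\label{volterra}
\end{equation}
where $\hat b$ is the action of $b$ on the exterior power. The matrix $\Lambda$ is diagonal and vanishes on $\eta_0$. Each of its other diagonal entries is a nonempty sum of terms $\phi_r'/\phi_r$, so it is positive and not integrable at the origin.

The exponential thus has norm at most one and tends to the projector on $\eta_0$ as $\rho\to0$. Iteration shows that $\eta$ is bounded, entire in $\lambda$, and continuous in $V\in L^1(d\rho)$, uniformly in $\rho$. By dominated convergence $\eta$ tends to a multiple $\cJ(\lambda)\eta_0$ at the origin, locally uniformly in $\lambda$. Equivalently,
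\begin{equation}
\omega=\cJ\,\omega_0+o(|\omega_0|)\qquad(\rho\to0)\,.
\label{wedge}
\end{equation}
Hence Eq.~(\ref{nu}) gives $\nu=\ln|\cJ|$.

\subsection{The trace formula}

Suppose first that $V(\rho)$ is supported in $[\rho_1,\rho_2]$ with $\rho_1>0$, and let $\lambda$ be real. Let $\Psi_{\rm reg}$ be the solution whose columns equal $u_r$ for $\rho\le\rho_1$, and form the square matrix $\mathcal Y=(\Psi_{\rm reg},\Psi)$. Then $\cJ$ is $\det\mathcal Y(\rho_1)$ divided by its free value. It is nonzero, because $i\tau$ is not an eigenvalue of a self--adjoint operator.

With $P=\mathrm{diag}(0,1)$ in the same block form, the resolvent kernel is
\[
R_\lambda(\rho,\rho')=\mathcal Y(\rho)\big[\theta(\rho-\rho')P-\theta(\rho'-\rho)(1-P)\big]\mathcal Y(\rho')^{-1}\,i\alpha_1\,.
\]
Neither $\Psi_{\rm reg}(\rho_1)$ nor $\Psi(\rho_2)$ depends on $\lambda$. Variation of constants gives
\[
\partial_\lambda\Psi(\rho_1)=\mathcal Y(\rho_1)\int d\rho\;\mathcal Y^{-1}\,i\alpha_1V\,\Psi\,,
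\]
and therefore
\[
\partial_\lambda\ln\cJ=\int d\rho\;\tr\big[\mathcal Y^{-1}i\alpha_1V\,\mathcal YP\big]=\int d\rho\;\tr\big[V(\rho)R_\lambda(\rho+0,\rho)\big]\,.
\]
In one channel $\cK$ is Hilbert--Schmidt, since
\begin{equation}
\Tr_j\,\cK\cK^\dagger=\int\rho\,d\rho\;\tr\big[V^2g_l(t\rho)\big]\,,\qquad g_l=I_lK_l\,,\qquad l=\kappa-\tfrac12\Sigma\,,
\label{HS}
\end{equation}
and $\rho\,g_l(t\rho)$ is bounded. We insert $R_\lambda=R_0-\lambda R_\lambda VR_0$ and integrate over $\lambda$:
\begin{equation}
\cJ(\lambda)=\exp\Big\{\lambda\int d\rho\;\tr\big[VR_0(\rho+0,\rho)\big]-\int_0^\lambda d\lambda'\,\lambda'\,\Tr_j\big(VR_{\lambda'}\cK\big)\Big\}\,.
\label{Jost}
\end{equation}

For general admissible $V$ we truncate to $[\rho_1,\rho_2]$ and let $\rho_1\to0$, $\rho_2\to\infty$. The left hand side converges by continuity in $L^1$. On the right, $R_0(\rho+0,\rho)$ is bounded by Eq.~(\ref{diag}), and $\cK$ converges in Hilbert--Schmidt norm by Eq.~(\ref{HS}). So does $VR_\lambda=\cK(1+\lambda\cK)^{-1}$, because $(1+\lambda\cK)^{-1}=1-\lambda VR_\lambda$ is uniformly bounded. Thus Eq.~(\ref{Jost}) holds in general.

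Complex conjugation replaces $\tau$ by $-\tau$ in $\Tr_j(VR_\lambda\cK)$, and conjugation with $\alpha_3$ reverses this replacement. This trace is therefore real, and Eq.~(\ref{JP}) follows. By Eq.~(\ref{diag}) the phase of $\cJ$ is $-\frac\lambda2\int d\rho\,\tr A_\rho$, which vanishes for $SU(2)$.

\subsection{Comparison with the earlier definition}

In Refs.~\cite{WQGS,GQW,WQG} the Jost function is extracted from $\det\mathcal F$, the minor of $\Psi$ formed by the upper ($\beta=1$) components, divided by its free value. Assume $V(0)=(m_0-1)\beta$, as holds for the string with $m_0=0$. Put $m_\lambda=1+\lambda(m_0-1)$.

Each of the planes above has one component with $\Sigma\kappa<0$ and one with $\Sigma\kappa>0$. Collect the corresponding rows of $\Psi$ in square matrices $\Psi_-$ and $\Psi_+$. In the free case $\det\Psi_-$ dominates all other minors at the origin. By Eq.~(\ref{wedge}), the ratio of $\det\Psi_-$ to its free value tends to $\cJ$. By Cramer's rule, $Z=\Psi_+\Psi_-^{-1}$ tends to zero. Equation~(\ref{ode}) then gives
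\[
Z_{rs}'=\frac{|\kappa_r|+|\kappa_s|}{\rho}\,Z_{rs}+B_{+-}(0)_{rs}+o(1)\,,
\]
where $B_{+-}(0)$ is diagonal. Integration yields
\[
Z_{rs}=-\sqrt{z_rz_s}\,\big[B_{+-}(0)_{rs}+o(1)\big]\,,
\]
with $z_r=\rho/(2|\kappa_r|-1)$ for $|\kappa_r|>\frac12$ and $z_r=\rho\ln(1/\rho)$ for $|\kappa_r|=\frac12$.

Exactly $N/4$ upper components belong to $\Psi_+$, since both spin projections occur for each eigenvalue of $T$. For these, $B_{+-}(0)_{rr}$ is $m_\lambda+i\tau$ times a fixed phase. Up to a sign, the upper minor is $\det\Psi_-$ times the principal minor of $Z$ on these indices. Dividing by the free value gives
\begin{equation}
\cJ(\lambda)=\left(\frac{\tau-i}{\tau-im_\lambda}\right)^{N/4}\lim_{\rho\to0}\det\mathcal F\,.
\end{equation}
For $N=8$ and $\lambda=1$ this is the definition in Eq.~(34) of Ref.~\cite{WQGS}. All estimates are uniform for small complex $\lambda$, so the Born terms agree as well.

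\section{Traces and large momenta}

\subsection{Trace class estimates}

Let $\fS_r$ be the Schatten class with norm $\|\cdot\|_r$. We use H\"older's inequality for these classes and the Kato--Seiler--Simon inequality~\cite{Simon},
\[
\|f(\bm x)\,g(\bm p)\|_r\le C\|f\|_{L^r}\|g\|_{L^r}\qquad(r\ge2)\,.
\]
The latter gives $wR_0\in\fS_3$ and $\|\cK\|_r^r\le Ct^{2-r}$ for $r>2$. Since $R_\lambda=R_0(1-\lambda VR_\lambda)$ and $R_\lambda$ has operator norm at most $1/\tau$, we obtain $wR_\lambda\in\fS_3$ and
\begin{equation}
|W_3|\le\frac Ct\Big(1+\frac1\tau\Big)\,,\qquad
|W_3-\Pi_3-\Pi_4|=\Big|\int_0^1d\lambda\,\lambda^4\,\Tr(VR_\lambda\cK^4)\Big|\le\frac C{t^3}\Big(1+\frac1\tau\Big)\,.
\label{rem}
\end{equation}
Commuting $w^k$ through one resolvent gives
\[
w^{k+1}R_\lambda^{k+1}=wR_\lambda\big[w^kR_\lambda^k-i(\bm\alpha\cdot\bm\nabla w^k)R_\lambda^{k+1}\big]\,.
\]
As $|\bm\nabla w^k|\le kw^k$, induction shows that
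\begin{equation}
w^kR_\lambda^k\,,\ R_\lambda^kw^k\in\fS_{3/k}\qquad(k=1,2,3)\,,
\label{ideal}
\end{equation}
continuously in $\lambda$ and smoothly in $\tau$. The second ordering follows by taking adjoints and reversing $\tau$. In particular $VR_\lambda^4$ and $\partial_\tau^3\cK^2$ are trace class. So is each term of
\[
R_\lambda^3-R_{\lambda'}^3=-(\lambda-\lambda')\sum_{k=1}^3R_\lambda^kVR_{\lambda'}^{4-k}\,.
\]
Letting $\lambda'\to\lambda$ and using cyclicity, we find
\begin{equation}
\partial_\lambda\Tr\big(R_\lambda^3-R_0^3\big)=-3\,\Tr\big(VR_\lambda^4\big)\,.
\label{dlambda}
\end{equation}

\subsection{Asymptotic behavior}

Take $k=3,4$ and rescale the loop momentum by $\tau$. Then $\Tr\,\cK^k$ is $\tau^{2-k}$ times an integral over $\sum_r\bm q_r=0$. Its integrand is $\widetilde V(\bm q_1)\otimes\dots\otimes\widetilde V(\bm q_k)$, contracted with
\[
\Gamma_k=\int\frac{d^2p}{(2\pi)^2}\bigotimes_{r=1}^k\Big[\bm\alpha\cdot\Big(\bm p+\frac{\bm Q_r}{\tau}\Big)+\frac\beta\tau-i\Big]^{-1}\,,
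\]
where the $\bm Q_r$ are partial sums of the external momenta. Regard $\Gamma_k$ as a function of $\zeta=(\bm Q_r/\tau,1/\tau)$. Each factor and each of its derivatives is bounded by a constant times $(1+|\bm p+\bm Q_r/\tau|^2)^{-1/2}$. By H\"older's inequality $\Gamma_k$ has bounded derivatives of every order. Hence, for all $\zeta$,
\[
\Gamma_3=\Gamma_3(0)+\zeta\cdot\nabla\Gamma_3(0)+O(|\zeta|^{1+\delta})\,,\qquad \Gamma_4=\Gamma_4(0)+O(|\zeta|)\,.
\]
Equation~(\ref{adm}) implies $(1+q)^{1+\delta}\widetilde V\in L^2$ and $\widetilde V\in L^1$. By Young's inequality all terms and remainders are integrable over the external momenta.

The contribution of $\Gamma_3(0)$ is proportional to $\int d^2x\,d^2p\;\tr[V(\bm\alpha\cdot\bm p-i)^{-1}]^3$. Conjugation with $\alpha_3$ followed by $\bm p\to-\bm p$ changes its sign, so it vanishes. Thus $\Pi_3+\Pi_4=-c_F/t^2+O(t^{-2-\delta})$. With Eq.~(\ref{rem}) this proves the first part of Eq.~(\ref{asy}).

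For $z\ge0$ we have $|\ln(1+z)-z|\le z^{1+\delta}$ and $|(1+z)^{-1}-1|\le z^\delta$. We apply these bounds with $z=(\mu^2-1)/t^2$ and use $|\mathcal N|\le C(1+q^2)|\widetilde V|^2$. It follows that $W_2$ and $\Pi_B$ have the same asymptotic form. Therefore $W=-c/t^2+O(t^{-2-\delta})$, where $c$ is a polynomial functional of $V$ that is continuous on the Sobolev space $H^{1+\delta}$. This is all that the proofs of Eq.~(\ref{key}) and of gauge invariance require.

It remains to show $c=b_2$. Since $b_2$ is also continuous on $H^{1+\delta}$, we may take $V$ smooth with compact support. Then
\[
H^2=(\bm p-\bm A)^2+1+Q\,,\qquad Q=M^2-1-i\alpha_aD_aM+i\alpha_1\alpha_2F\,.
\]
The standard heat kernel expansion~\cite{Vass} for $s\to0$ gives
\[
\Theta(s)\equiv\Tr\big(e^{-sH^2}-e^{-sH_0^2}\big)=\frac{e^{-s}}{4\pi}\int d^2x\;\tr\Big[-Q+s\big(\tfrac12Q^2-\tfrac16F^2\big)\Big]+O(s^2)\,.
\]
Here $\tr Q=\tr(M^2-1)$ and $\tr Q^2=\tr[(M^2-1)^2+D_aM\,D_aM+F^2]$, so $\Theta=2e^{-s}(sb_2-b_1)+O(s^2)$.

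Duhamel's formula with $H^2-H_0^2=HV+VH_0$, together with Eq.~(\ref{ideal}), bounds the trace norm of $e^{-sH^2}-e^{-sH_0^2}$ by $C(s+1/s)$. We may thus define
\[
W_h(\tau)=-\int_0^\infty\frac{ds}s\,e^{-s\tau^2}\Big[\tfrac12\Theta(s)+b_1e^{-s}\Big]=-\frac{b_2}{t^2}+O(t^{-4})
\]
and exchange trace and integral after three $\tau$ derivatives. For real $x$,
\[
-\frac12\int_0^\infty\frac{ds}s\,e^{-sx^2}\,\partial_\tau^3e^{-s\tau^2}=\frac{i}{(x-i\tau)^3}-\frac{i}{(x+i\tau)^3}\,.
\]
The two terms give equal traces by conjugation with $\alpha_3$. Hence $W_h$ obeys Eq.~(\ref{key}). Both $W$ and $W_h$ vanish at infinity, so they coincide and $c=b_2$.

\section{Angular momentum sums}

\subsection{Sums of Bessel functions}

On each spinor component the cutoff $|j|\le L$ restricts the integer orbital momentum to $|l+l_0|\le L$, where $l_0$ is the eigenvalue of $T+\frac12\Sigma$. For sums over such a range and fixed $x>0$ we claim
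\begin{align}
\sum_lg_l(x)&=\ln\frac{2L}x+o(1)\,,\label{S1}\\
\sum_l\int_0^\infty dp\,\frac{p^3J_l(p)^2}{(p^2+x^2)^2}&=\ln\frac{2L}x-\frac12+o(1)\,,\label{S2}\\
\sum_l\int_0^\infty dp\,\frac{p^3J_l(p)J_{l\pm2}(p)}{(p^2+x^2)^2}&=-\frac12+o(1)\,.\label{S3}
\end{align}
The errors are bounded by $C(1+|\ln x|)$ uniformly in $L$, so these relations may be integrated against the background. The Bessel identities used below can be found in Ref.~\cite{Watson}.

For $l\ne0$ we have $g_l=\int dp\,pJ_l^2/(p^2+x^2)\le\int dp\,J_l^2/p=1/(2|l|)$, and the difference is $O(|l|^{-3})$. Subtract the addition theorem $\sum_lg_le^{il\theta}=K_0(2x\sin\frac\theta2)$ from $\sum_{l\ne0}e^{il\theta}/(2|l|)=-\ln(2\sin\frac\theta2)$ and let $\theta\to0$. With Euler's constant $\gamma$ this gives
\[
\sum_{l\ne0}\Big(\frac1{2|l|}-g_l\Big)=g_0+\ln\frac x2+\gamma\,.
\]
The terms on the left are nonnegative, which proves Eq.~(\ref{S1}) and its error bound. Equation~(\ref{S2}) then follows from $\sum_lJ_l^2=1$ and $\int dp\,x^2p/(p^2+x^2)^2=\frac12$.

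In Eq.~(\ref{S3}) first replace $p^3/(p^2+x^2)^2$ by $1/p$. The Weber--Schafheitlin integral
\[
\int_0^\infty\frac{dp}p\,J_lJ_{l\pm2}=-\tfrac12\,\delta_{l,\mp1}
\]
gives the stated limit. The replacement changes the weight by at most $p^{-1}\min(1,2x^2/p^2)$. Over all integers, $\sum_lJ_lJ_{l\pm2}=0$ and $\sum_l|J_lJ_{l\pm2}|\le C\min(1,p)$. The correction thus obeys the stated bound and tends to zero by dominated convergence.

\subsection{First order}

The free resolvent kernel is obtained by applying $H_j+i\tau$, with $V=0$, to $\sqrt{\rho\rho'}\,I_l(t\rho_<)K_l(t\rho_>)$. With $i\alpha_1=\alpha_2\Sigma$ and the Bessel recurrences one finds
\begin{align}
R_0(\rho+0,\rho)&=\tfrac i2\alpha_1+\alpha_2\,h_\kappa(t\rho)+(\beta+i\tau)\,\rho\,g_l(t\rho)\,,\label{diag}\\
h_\kappa(x)&=\frac x2\big[K_{\kappa+1/2}(x)I_{\kappa-1/2}(x)-K_{\kappa-1/2}(x)I_{\kappa+1/2}(x)\big]\,.\nonumber
\end{align}
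Since $\tr(Vg_l)=0$, Eq.~(\ref{Jost}) gives $\nu_1=\int d\rho\;\tr V(\alpha_2h_\kappa+\beta\rho\,g_l)$.

The function $h_\kappa$ is odd in $\kappa$, is bounded by $\frac12$ because of the Wronskian, and tends to $\frac12$ as $\kappa\to+\infty$. In $\sum_{|j|\le L}h_{j-T}$ all terms cancel in pairs except $2|T|$ of them at one end. This sum is therefore bounded and tends to $-T$. Now $\tr(V\alpha_2T)=-\tr(TA_\varphi)$ and $\tr(V\beta)=\tr(\beta S)$. Together with Eq.~(\ref{S1}) this proves Eq.~(\ref{sum1}).

\subsection{Second order}

Put $G_a=p_aG$, so that $R_0=\alpha_aG_a+(\beta+i\tau)G$. We separate the part of $\cK^2$ that is sensitive to the cutoff:
\begin{equation}
\cK^2=X+Y\,,\qquad Y=V\alpha_aV\alpha_b\,G_aG_b\,.
\end{equation}
Both parts commute with the grand spin.

The operator $X$ is trace class. Its terms with an explicit factor $(\beta+i\tau)G$ are products of operators in $\fS_{3/2}$ and $\fS_3$, by Eq.~(\ref{ideal}). The remaining term is $V\alpha_a[G_a,V]\alpha_bG_b$, where
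\[
[G_a,V]=-i(\partial_aV)G+iG_ap_c(\partial_cV)G+iG_a(\partial_cV)G_c\,.
\]
It is trace class because $G_ap_c$ is bounded, $(\partial V)GG_b\in\fS_1$, $VG_a\in\fS_3$ and $(\partial V)G_cG_b\in\fS_{3/2}$. Hence $\sum_j\Tr_jX=\Tr X$, and $Y=\cK^2-X$ is trace class in each channel. The kernels used below are continuous, so the traces are integrals over their diagonals~\cite{Brislawn}.

In momentum space
\[
\Tr X=\int\frac{d^2q\,d^2p}{(2\pi)^4}\;\tr\Big[\widetilde V^\dagger R_0(\bm p+\bm q)\widetilde VR_0(\bm p)
-\frac{\widetilde V^\dagger\,\bm\alpha\cdot\bm p\;\widetilde V\,\bm\alpha\cdot\bm p}{(p^2+t^2)^2}\Big]\,.
\]
The $p$ integral of the modulus is at most $C(1+q)|\widetilde V|^2$, so the whole integral converges absolutely. At fixed $\bm q$ we evaluate both terms on a large disk. A shift of its center has no effect in the limit, because each integrand is $O(p^{-2})$. The first term is then given by Eq.~(\ref{bubble}), and the angular average of the subtracted fraction is $-\|\widetilde S\|^2p^2/(p^2+t^2)^2$. The result is
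\begin{equation}
-\frac12\Tr X=W_2+\frac14\int\rho\,d\rho\;\tr\big(S^2+A_\rho^2+A_\varphi^2\big)\,.
\label{TrX}
\end{equation}

To treat $Y$, let $\theta$ be the polar angle of $\bm p$. On the ray $\varphi=0$ write
\[
V\,\bm\alpha\cdot\hat{\bm p}\;V\,\bm\alpha\cdot\hat{\bm p}=C_0+C_2\,e^{2i\theta}+C_{-2}\,e^{-2i\theta}\,.
\]
The Dirac algebra gives $\tr C_0=-\tr S^2$ and $\tr(C_2+C_{-2})=\tr(A_\rho^2-A_\varphi^2)$. The multiplier $e^{ik\theta}$ maps $J_l(p\rho)e^{il\varphi}$ to $i^kJ_{l+k}(p\rho)e^{i(l+k)\varphi}$. By axial symmetry, therefore,
\[
\Tr_jY=\sum_{k=0,\pm2}i^k\int\rho\,d\rho\;\tr\Big[C_k\int_0^\infty dp\,\frac{p^3J_{l+k}(p\rho)J_l(p\rho)}{(p^2+t^2)^2}\Big]\,,
\]
with the diagonal matrix $l=j-T-\frac12\Sigma$. Equations~(\ref{S2}) and (\ref{S3}) with $x=t\rho$ give
\begin{equation}
-\frac12\sum_{|j|\le L}\Tr_jY=\frac12\int\rho\,d\rho\;\tr\Big[S^2\Big(\ln\frac{2L}{t\rho}-\frac12\Big)+\frac12\big(A_\varphi^2-A_\rho^2\big)\Big]+o(1)\,.
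\label{TrY}
\end{equation}
Since $\nu_2=-\frac12\Tr_j\cK^2$, the sum of Eqs.~(\ref{TrX}) and (\ref{TrY}) is Eq.~(\ref{sum2}).

\end{document}
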